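\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\DS}{\operatorname{DS}}
\def\uRep{\underline{\operatorname{Re}}\!\operatorname{p}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\black}{\bullet}
\newcommand{\white}{\circ}
\newcommand{\emp}{\varnothing}

\begin{document}

\title[Mixed tensor powers in positive characteristic]{Mixed tensor powers of general linear supergroups in positive characteristic}
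\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the indecomposable summands of the mixed tensor powers of the natural $GL(m|n)$-module in odd characteristic $p>m+n$. They are the nonzero images of the indecomposable objects of Deligne's category, and this statement fails whenever $mn\neq0$ and $p\le m+n$. For every odd $p$ we decide which images are nonzero, by an explicit rule involving $p$-cores, and prove that their characters are linearly independent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $V$ be the natural module of the supergroup $GL(m|n)$. In characteristic zero, the Schur--Weyl duality of Sergeev \cite{Ser} and Berele and Regev \cite{BR} indexes the summands of $V^{\otimes r}$ by the \emph{$(m|n)$-hook} partitions, those $\alpha$ with $\alpha_{m+1}\le n$. Comes and Wilson \cite{CW}, and independently Brundan and Stroppel \cite{BS}, extended this to the mixed tensor powers
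$$T(r,s)=V^{\otimes r}\otimes (V^*)^{\otimes s}.$$
They showed that the indecomposable summands are the nonzero images of the indecomposable objects $L(\lambda)$ of Deligne's category $\uRep(GL_{m-n})$. Here $\lambda=(\lambda^\black,\lambda^\white)$ is a bipartition, and the image is nonzero exactly when $\lambda$ is \emph{$(m|n)$-cross}:
$$\lambda^\black_{k+1}+\lambda^\white_{m-k+1}\le n\quad\text{for some }0\le k\le m.$$
These modules and the associated tensor ideals were studied further in \cite{Hei,Cou1}.

The proof in \cite{CW} depends on the fullness of the functor out of Deligne's category, that is, on the surjectivity of
\begin{equation}\label{SW}
\K\Sigma_r\longrightarrow\End_{GL(m|n)}(V^{\otimes r})
\end{equation}
for all $r$. In characteristic $p>2$ this still holds if $mn=0$ \cite{dCP}. Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} proved that it holds for $GL(1|1)$ and fails if $mn\ne0$ and $p\le m+n$. They left the case $p>m+n$ open. To our knowledge, $GL(1|1)$ is the only case with $mn\ne0$ in which the summands were known in positive characteristic. Here we find the exact range of characteristics in which the classification survives, by an argument that does not require fullness.

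\subsection{}
Throughout, $\K$ is algebraically closed of characteristic $p>2$, and $\delta=m-n$. The indecomposable objects $L(\lambda)$ of $\uRep(GL_\delta)$ are now indexed by pairs of $p$-restricted partitions. Let $W(\lambda)$ be the image of $L(\lambda)$ among $GL(m|n)$-modules. Ariki, Kreiman and Tsuchioka \cite{AKT} attach to each $p$-restricted partition $\alpha$ a $p$-core $\base(\alpha)\subset\alpha$, by an abacus algorithm recalled in \S\ref{partitions}. Put $\base(\lambda)=(\base(\lambda^\black),\base(\lambda^\white))$.

\begin{theorem}\label{main}(see Theorems \ref{vanishing}, \ref{indec} and \ref{sharp})
Suppose that $p>m+n$ or $mn=0$. Then $\lambda\mapsto W(\lambda)$ is a bijection from the $p$-restricted bipartitions with $(m|n)$-cross base to the isomorphism classes of nonzero indecomposable summands of the modules $T(r,s)$. In all remaining cases some $W(\lambda)$ is decomposable.
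\end{theorem}

There is no restriction on $r$ and $s$. A partition of size less than $p$ is its own base, so in small degrees the condition is that of \cite{CW}. Two parts of the classification need no bound on $p$.

\begin{theorem}\label{allp}(see Theorems \ref{independent} and \ref{vanishing})
For all $m,n$ and every odd $p$, the module $W(\lambda)$ is nonzero if and only if $\base(\lambda)$ is $(m|n)$-cross. The characters of the nonzero $W(\lambda)$ are linearly independent.
\end{theorem}

The case $s=0$ has consequences for the symmetric group. Let $D_\alpha$ be the simple $\K\Sigma_r$-module indexed by a $p$-restricted partition $\alpha$.

\begin{corollary}\label{symmetric}
(1) $D_\alpha$ is a composition factor of $V^{\otimes r}$ if and only if $\base(\alpha)$ is $(m|n)$-hook.

(2) The map \eqref{SW} is surjective modulo the Jacobson radical of its target for all $r$ if and only if $p>m+n$ or $mn=0$.
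\end{corollary}

Part (1) describes the inductive system of simple modules associated with a super vector space (compare \cite{Cou2}). Part (2) answers the question of \cite{CEKO} modulo the radical. We do not prove that \eqref{SW} itself is surjective for $p>m+n$.

\subsection{}
In \S\ref{deligne} we collect known results on Deligne's category and the action of $\widehat{\mathfrak{sl}}_p$ on its Grothendieck group. In \S\ref{filtration} that group is filtered by quotients of global Weyl modules, in the spirit of the level zero theory of Kashiwara \cite{Kas2} and Beck and Nakajima \cite{BN}. The filtration yields the independence of characters in \S\ref{super}, and the vanishing criterion follows in \S\ref{criterion}. Indecomposability is treated in \S\ref{summands}. There we lift morphisms in one block by adapting the light leaves argument of Riche and Williamson \cite{RW}. We then induct on the rank with the functor of Duflo and Serganova \cite{DS}, which was applied to tensor summands in characteristic zero in \cite{Hei,CH}.

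\section{The category $\uRep(GL_\delta)$ in characteristic $p$}\label{deligne}

\subsection{Partitions and bases}\label{partitions}
A partition $\alpha$ is \emph{$p$-restricted} if $\alpha_i-\alpha_{i+1}<p$ for all $i$. Its \emph{beads} are the elements of
$$\beta(\alpha)=\{\alpha_i+\delta+1-i\mid i\ge1\},$$
and the other integers are its \emph{gaps}. Residue classes modulo $p$ are called \emph{runners}. We call $\alpha$ a \emph{core} if $x-p$ is a bead whenever $x$ is.

Suppose $\alpha$ is $p$-restricted and not a core. Let $q$ be the least bead such that $q-p$ is a gap. Let $q'$ be the least among $q$ and those beads $x>q-p$ for which $x+p$ is a gap. Move the bead $q'$ to $q-p$. Repeating this step ends in a core, which is $\base(\alpha)$ \cite[\S2]{AKT}. It is usually larger than the $p$-core of $\alpha$.

For a bipartition $\lambda$, give the box in row $u$ and column $v$ the \emph{color} $\delta+v-u\in\Z/p$ if it belongs to $\lambda^\black$, and the color $u-v$ if it belongs to $\lambda^\white$.

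\subsection{Indecomposable objects}
Let $\cD=\uRep(GL_\delta)$ be the additive Karoubi envelope of the oriented Brauer category over $\K$, with generator $\black$ of dimension $\delta$ and dual $\white$ \cite[\S3]{CW}. It is a Krull--Schmidt category. We normalize $D_\alpha$ to be the image under the Schur functor of the simple module of highest weight $\alpha$.

Let $\lambda$ be a $p$-restricted bipartition of size $(r,s)$. A primitive idempotent of $\K[\Sigma_r\times\Sigma_s]$ belonging to $D_{\lambda^\black}\boxtimes D_{\lambda^\white}$ cuts out a summand of $\black^r\white^s$. This has a unique indecomposable summand $L(\lambda)$ that occurs in no shorter word. The $L(\lambda)$ are the indecomposable objects of $\cD$, without repetition \cite{CDDM,Rey,Bru}.

\subsection{The Grothendieck group}
The Jucys--Murphy endomorphism of $-\otimes\black$ splits this functor as $\bigoplus_{i\in\Z/p}F_i$, where $F_i$ is the generalized eigenspace for $i-\delta$. Correspondingly $-\otimes\white=\bigoplus E_i$, with $E_i$ biadjoint to $F_i$. Let $R$ be the complexified split Grothendieck group of $\cD$, and let $e_i,f_i$ be the induced operators. Let $R^+$ be the span of the classes $[L(\alpha,\emp)]$.

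By \cite{Rey,Bru} (see also \cite[Theorem 3.22]{GRS}), these functors form a categorical action of $\widehat{\mathfrak{sl}}_p$, and
\begin{equation}\label{tensor}
R\cong V(\Lambda_\delta)\otimes V(-\Lambda_0),\qquad R^+\cong V(\Lambda_\delta)\otimes v_- .
\end{equation}
The factors are the integrable highest and lowest weight modules, and $v_-$ is the lowest weight vector. The class of the unit object generates $R$. The subspace $R^+$ is stable under all $f_i$ and under $e_1,\dots,e_{p-1}$.

Since the level is zero, $R$ is a module for $U=U(\mathfrak{sl}_p\otimes\C[t^{\pm1}])$, where $\mathfrak{sl}_p$ is generated by the $e_i,f_i$ with $i\ne0$. Let $U^-$ be the subalgebra generated by all the $f_i$. We record weights as elements of
$$A=\{a\in\Z^p\mid a_1+\dots+a_p=\delta\},$$
so that $[e_i,f_i]$ acts on $R_a$ by $a_i-a_{i+1}$. Indices are read modulo $p$. The standard basis of $\Z^p$ is $\epsilon_1,\dots,\epsilon_p$, and $f_i$ lowers weights by $\gamma_i=\epsilon_i-\epsilon_{i+1}$. Each $[L(\lambda)]$ is a weight vector. The operator $n_i=\exp(e_i)\exp(-f_i)\exp(e_i)$ acts on weights by the transposition $s_i=(i,i+1)$. Set
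$$\theta(a)=\sum_i\max(a_i,0).$$

The weight of $L(\alpha,\emp)$ is $\sum\epsilon_x-\sum\epsilon_y$, with $x$ running over the positive beads and $y$ over the nonpositive gaps. Each $a\in A$ is the weight of a unique core $\kappa(a)$, and this core has $\theta(a)$ positive beads. Hence
\begin{equation}\label{hook}
\kappa(a)\text{ is $(m|n)$-hook}\iff\theta(a)\le m.
\end{equation}
The vectors $v_a=[L(\kappa(a),\emp)]$ are the extremal vectors of $V(\Lambda_\delta)$. In a level one module, the Heisenberg subalgebra generates from $v_a$ all vectors of the same classical weight \cite[\S\S12.13, 14.8]{Kac2}. Thus
\begin{equation}\label{FK}
R^+\cap R_a\subset U^-v_a .
\end{equation}

\subsection{Crystals}\label{crystals}
This subsection is needed only in \S\ref{criterion}. The $p$-restricted partitions form the crystal of a level one module, whose arrows add good boxes. For either component $\alpha$ of a bipartition, let $\varphi_i(\alpha)$ be the number of good boxes of color $i$ that can be added in succession.

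The crystal of the categorical action on $\cD$ is the tensor product crystal of \eqref{tensor} \cite{Rey,Bru}. Explicitly, if $\varphi_i(\lambda^\black)>\varphi_i(\lambda^\white)$ then $\tilde f_i$ adds the good box of color $i$ to $\lambda^\black$. Otherwise it removes the good box of color $i$ from $\lambda^\white$, and gives $0$ if there is none. Let $c_\lambda:R\to\C$ be the coefficient of $[L(\lambda)]$, which is the character of a simple $\cD$-module. The general theory \cite{CR,BD} gives the following statements, and the same ones with the letters $e,E$ and $f,F$ exchanged.
\begin{enumerate}
\item[(C1)] If $\tilde f_i\lambda\neq0$, then $L(\tilde f_i\lambda)$ is a summand of $F_iL(\lambda)$.
\item[(C2)] If $k$ is maximal with $\tilde e_i^k\lambda\ne0$, then $c_\lambda\circ f_i^{k+1}=0$ and $c_\lambda\circ f_i^k=k!\,c_{\tilde e_i^k\lambda}$.
\end{enumerate}

By \cite[Corollary 8.5]{AKT}, $\base(\alpha)$ is the final direction of the Lakshmibai--Seshadri path of $\alpha$. We use three consequences.
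\begin{enumerate}
\item[(B1)] If $\varphi_i(\alpha)=0$, then $\base(\alpha)$ has no addable box of color $i$.
\item[(B2)] If adding a good box of color $i$ to $\alpha$ changes the base, then $\varphi_i(\alpha)=1$, and the base gains all of its addable boxes of color $i$.
\item[(B3)] $U^-v_a$ is spanned by the canonical basis vectors $G(\alpha)\in R^+$, specialized at $q=1$, for which $\base(\alpha)\supset\kappa(a)$.
\end{enumerate}
The first two are immediate from the definition of the root operators on paths \cite{Lit}. The third combines Kashiwara's theorem on opposite Demazure modules \cite[\S4]{Kas1}, \cite[\S8]{Kas2} with the description of their crystals in \cite[\S\S4, 6]{AKT}.

\section{A filtration of the Grothendieck group}\label{filtration}

\subsection{Global Weyl modules}\label{weyl}
Let $A^+$ be the set of weakly decreasing $a\in A$. For $a\in A^+$, the \emph{global Weyl module} $\mathbb W(a)$ is the universal integrable $U$-module generated by a vector of weight $a$ killed by $\mathfrak n^+\otimes\C[t^{\pm1}]$. Here $\mathfrak n^+\subset\mathfrak{sl}_p$ is the strictly upper triangular subalgebra.

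Put $d_i=a_i-a_{i+1}$. Let $\mathbb A$ be the tensor product, over $1\le i<p$, of the rings of symmetric Laurent polynomials in $d_i$ variables. Then $\mathbb A$ acts on $\mathbb W(a)$ by endomorphisms, and $\mathbb W(a)$ is $\mathbb A$-projective of rank $\prod_i\binom pi^{d_i}$ \cite{CP,CL,BCGM}. At a point of $\operatorname{Spec}\mathbb A$ with pairwise distinct coordinates $c$, the fiber is the irreducible module
$$N_c=\bigotimes_{i=1}^{p-1}\bigotimes_{j=1}^{d_i}(\Lambda^i\C^p)_{c_{ij}},$$
where the subscript is the value at which $t$ is evaluated. These points are dense and $\mathbb A$ is a domain. So \emph{the kernels of the surjections $\mathbb W(a)\to N_c$ have zero intersection.}

\subsection{The layers of $R$}
On $A^+$ we have $\theta(a)=\max_{0\le j\le p}(a_1+\dots+a_j)$, so $\theta$ is monotone for the dominance order. It also has finite fibers. Fix a total order $\prec$ on $A^+$ that refines dominance and for which $\theta$ is weakly increasing. Let $R^{\succeq a}$ and $R^{\succ a}$ be the submodules generated by the $R_b$ with $b\succeq a$ and $b\succ a$, respectively.

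\begin{proposition}\label{layers}
The module $R^{\succeq a}/R^{\succ a}$ is generated by $v_a$, and is a quotient of $\mathbb W(a)$.
\end{proposition}

\begin{proof}
Let $M=R/(R^{\succ a}+Uv_a)$. Let $\Pi$ be the set of $b\in A$ whose decreasing rearrangement is $\prec a$. For the first assertion it suffices to show that all weights of $M$ lie in $\Pi$.

Call a subspace of $M$ \emph{small} if it is stable under all $f_i$ and spanned by vectors with weights in $\Pi$. The image of $R^+$ is small. Indeed, $R^+\cap R_a$ maps to zero by \eqref{FK}, and the permutations of $a$ are handled by $n_1,\dots,n_{p-1}$, which preserve $R^+$.

We claim that if $Z$ is small, then so is $\sum_ke_i^kZ$. Stability under the $f_j$ follows from the commutation relations. Let $z\in Z$ have weight $b$, suppose $e_i^kz\ne0$, and put $h=b_i-b_{i+1}$. If $h+k\ge0$, then $\mathfrak{sl}_2$-theory gives $f_i^{h+k}z\ne0$. This vector of $Z$ has weight $s_i(b+k\gamma_i)$, so $b+k\gamma_i\in\Pi$. If $h+k<0$, then $b+k\gamma_i$ lies between $b$ and $s_ib$. Its rearrangement is then dominated by that of $b$, so it again lies in $\Pi$.

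Hence the sum of all small subspaces is a submodule. It contains the generator of $M$, so it is $M$. Finally, adding a positive root to $a$ gives a weight whose rearrangement is $\succ a$. Thus $\mathfrak n^+\otimes\C[t^{\pm1}]$ kills $v_a$ modulo $R^{\succ a}$.
\end{proof}

\section{Representations of $GL(m|n)$}\label{super}

\subsection{Kac modules}\label{kac}
Write $G=GL(m|n)$, $G_0=GL_m\times GL_n$ and $\g=\g_{-1}\oplus\g_0\oplus\g_1$. Let $\cC$ be the category of finite dimensional $G$-modules in which vectors of weight $\mu$ have parity $\mu_{m+1}+\dots+\mu_{m+n}$, with even morphisms. We grade modules by the \emph{degree} $\mu_1+\dots+\mu_m$, so that $\g_{\pm1}$ has degree $\pm1$. Let
$$\Phi=\Phi_{m|n}:\cD\to\cC$$
be the symmetric tensor functor with $\black\mapsto V$, so that $W(\lambda)=\Phi L(\lambda)$.

For a $G_0$-module $N$, let $K(N)=\Lambda(\g_{-1})\otimes N$ be the module induced from $N$ with $\g_1N=0$. Let $K^\vee(N)$ be the module coinduced from $N$ with $\g_{-1}N=0$. For dominant $\mu$, let $\Delta(\mu)$ be $K$ of the Weyl module and $\nabla(\mu)$ be $K^\vee$ of the dual Weyl module. The heads of the $\Delta(\mu)$ are the simple objects of $\cC$. We encode $\mu$ by $m$ distinct \emph{particles} and $n$ distinct \emph{holes}, placed at
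$$x_i=\mu_i+\delta+1-i,\qquad y_j=j-n-\mu_{m+j},$$
and put $a(\mu)=\sum_i\epsilon_{x_i}-\sum_j\epsilon_{y_j}\in A$. Let $\cC_a$ consist of the modules whose composition factors have highest weights $\mu$ with $a(\mu)=a$.

The functor $\Phi$ sends the Jucys--Murphy endomorphism to the Casimir operator \cite{BCNR}. So $F_i$ and $E_i$ are also defined on $\cC$, where they are exact, and $\Phi$ commutes with them and with their adjunctions. We use two standard facts \cite{Kuj,MZ}.
\begin{enumerate}
\item[(K1)] $\Delta(\mu)$ and $\nabla(\mu)$ lie in $\cC_{a(\mu)}$.
\item[(K2)] $F_i\Delta(\mu)$ has a filtration with one factor $\Delta(\nu)$ for each way of moving a particle from $x\equiv i$ to $x+1$, or a hole from $y\equiv i+1$ to $y-1$, keeping the particles distinct and the holes distinct. Factors of higher weight occur lower in the filtration. For $E_i$ the moves are reversed. The modules $F_i\nabla(\mu)$ and $E_i\nabla(\mu)$ have $\nabla$-filtrations with the same multiplicities.
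\end{enumerate}
It follows that $F_i\cC_a\subset\cC_{a-\gamma_i}$ and $E_i\cC_a\subset\cC_{a+\gamma_i}$. Therefore $\Phi$ sends objects of weight $a$ into $\cC_a$. Note that $\cC_a=0$ if $\theta(a)>m$.

\subsection{Typical weights}
Call $a$ \emph{typical} if $\theta(a)=m$. For $a=a(\mu)$ this means that no particle shares a runner with a hole. The next lemma is well known (compare \cite{Kac1,Shi}).

\begin{lemma}\label{typical}
Let $a$ be typical. Then $K$ is an equivalence onto $\cC_a$ from the category of $G_0$-modules whose composition factors have highest weights $\mu$ with $a(\mu)=a$. On that category $K\cong K^\vee$.
\end{lemma}

\begin{proof}
Let $\omega_\pm$ be the product of all root vectors of $\g_{\pm1}$. Kac's formula, an identity over $\Z$, says that $\omega_+\omega_-$ acts on a highest weight vector by $\pm\prod_{i,j}(x_i-y_j)$. Let $N$ be in the stated category and concentrated in one degree. Then $\omega_+\omega_-$ is invertible on $N\subset K(N)$. Every nonzero submodule of $K(N)$ meets $\omega_-N$, and hence meets $N$. Thus $K(N)\to K^\vee(N)$ is an isomorphism and $K(N)^{\g_1}=N$. In particular $K$ is fully faithful.

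If $M\in\cC_a$ has top degree $d$, the composite $K(M_d)\to M\to K^\vee(M_d)$ is an isomorphism. So $K(M_d)$ splits off $M$, and induction on dimension finishes the proof.
\end{proof}

In a typical $\cC_a$ we may therefore use the theory of tilting modules for $G_0$ \cite{Jan}. In particular, the $[\Delta(\mu)]$ span its Grothendieck group.

Suppose a partition $\kappa$ has exactly $m$ positive beads, and hence $n$ nonpositive gaps. Let $\kappa^\natural$ be the weight having these as its particles and holes. By the factorization formula \cite[Theorem 6.20]{BR}, the hook Schur function of $\kappa$ is the character of $\Delta(\kappa^\natural)$. Lifting idempotents shows that the character of $W(\alpha,\emp)$ is the sum of the hook Schur functions of the ordinary constituents of the projective cover of $D_\alpha$. For a core there is just one constituent, so
\begin{equation}\label{corechar}
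[W(\kappa(a),\emp)]=[\Delta(\kappa(a)^\natural)]\qquad(a\text{ typical}).
\end{equation}

\subsection{The Duflo--Serganova functor}
Suppose $mn\neq0$, and let $x\in\g_1$ be a root vector. Taking the homology of $x$ is a symmetric tensor functor $\DS$ from $\cC$ to $GL(m-1|n-1)$-modules \cite{DS}; this is the K\"unneth formula, valid over any field. It sends $V$ to the natural module, so
\begin{equation}\label{DSeq}
\DS\circ\Phi_{m|n}\cong\Phi_{m-1|n-1}.
\end{equation}
Let $\chi_{m|n}$ be the map induced by $\Phi_{m|n}$ from $R$ to the complexified Grothendieck group of $\cC$. The supercharacter of $\DS M$ is the restriction of that of $M$. Hence
\begin{equation}\label{kernels}
\ker\chi_{m|n}\subset\ker\chi_{m-1|n-1}.
\end{equation}

\subsection{Independence of characters}
Let $I\subset R$ be the submodule generated by the $R_b$ with $\theta(b)>m$.

\begin{theorem}\label{independent}
We have $\ker\chi_{m|n}=I$, and $I$ is spanned by the $[L(\lambda)]$ with $W(\lambda)=0$. In particular, the nonzero $W(\lambda)$ have linearly independent characters.
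\end{theorem}

\begin{proof}
The span $I'$ of the $[L(\lambda)]$ with $W(\lambda)=0$ is a submodule, and it contains $R_b$ when $\theta(b)>m$. So $I\subset I'\subset\ker\chi_{m|n}$.

Suppose $u\in\ker\chi_{m|n}$ is not in $I$. Then $u\in R^{\succeq a}\setminus R^{\succ a}$ for some $a\in A^+$ with $\theta(a)\le m$. By \eqref{kernels} we may replace $(m,n)$ by $(\theta(a),\theta(a)-\delta)$, and so assume that $a$ is typical. Write $\chi=\chi_{m|n}$.

Let $\mathbb V=\C^p\otimes\C[t^{\pm1}]$, with basis $w_x$ for $x\in\Z$, where $w_{x+p}=tw_x$. Let $\mathbb V^*\cong(\C^p)^*\otimes\C[t^{\pm1}]$ be its restricted dual. By (K2), the assignment
$$[\Delta(\mu)]\mapsto(-1)^{y_1+\dots+y_n}\,w_{x_1}\wedge\dots\wedge w_{x_m}\otimes w^*_{y_1}\wedge\dots\wedge w^*_{y_n}$$
identifies the span $\mathbb F$ of the $[\Delta(\mu)]$ with $\Lambda^m\mathbb V\otimes\Lambda^n\mathbb V^*$, compatibly with $e_i$ and $f_i$. For $b\succeq a$, either $b$ is typical or $\cC_b=0$. Thus $\chi$ restricts to a $U$-homomorphism $R^{\succeq a}\to\mathbb F$.

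The positive entries of $a$ form a partition of $m$; let $i_1,i_2,\dots$ be its column lengths. Define $j_1,j_2,\dots$ in the same way from the absolute values of the negative entries. Choose pairwise distinct $c_k,c'_l\in\C^\times$. Evaluating $\mathbb V$ at the $c_k$ and $\mathbb V^*$ at the $c'_l$, and projecting onto one summand of each exterior power, gives a homomorphism
$$\pi_c:\mathbb F\to\bigotimes_k(\Lambda^{i_k}\C^p)_{c_k}\otimes\bigotimes_l(\Lambda^{j_l}\C^p)^*_{c'_l}.$$
The target is one of the modules $N_c$ of \S\ref{weyl}, and all of them arise in this way.

On each runner, the particles or holes of $\kappa(a)^\natural$ occupy consecutive positions. So by \eqref{corechar}, $\pi_c\chi(v_a)$ is a highest weight vector multiplied by a monomial in the evaluation points and by one Vandermonde determinant for each runner. In particular it is nonzero. Also $\pi_c\chi$ kills $R^{\succ a}$, since $N_c$ has no weight $b\succ a$. Proposition \ref{layers} now gives surjections
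$$\mathbb W(a)\longrightarrow R^{\succeq a}/R^{\succ a}\xrightarrow{\ \pi_c\chi\ }N_c .$$
A preimage of $u$ in $\mathbb W(a)$ is nonzero, yet maps to zero in every $N_c$. This contradicts \S\ref{weyl}.
\end{proof}

\section{Deciding when $W(\lambda)$ is zero}\label{criterion}

\subsection{Two invariants of crystal components}
By (C1), the vanishing of $W(\lambda)$ depends only on the connected component of $\lambda$ in the crystal. The same is true of our combinatorial condition.

\begin{lemma}\label{invariance}
Whether $\base(\lambda)$ is $(m|n)$-cross depends only on the component of $\lambda$.
\end{lemma}

\begin{proof}
Suppose $\lambda$ and $\tilde f_i\lambda$ have different bases. If $\tilde f_i$ changes $\lambda^\black$, then $\varphi_i(\lambda^\black)=1$ by (B2), so $\varphi_i(\lambda^\white)=0$. If it changes $\lambda^\white$, then $\varphi_i(\lambda^\white)=0$ by (B2), so $\varphi_i(\lambda^\black)=0$. In both cases the bases differ by the addition of all addable boxes of color $i$ to one partition. By (B1), the other partition $\kappa$ has no addable box of color $i$.

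Place the black diagram in the upper left corner of an $(m+1)\times(n+1)$ rectangle, and the white diagram, turned through $180$ degrees, in the lower right corner. A bipartition fails to be $(m|n)$-cross exactly when the two diagrams cover the rectangle. The box in row $u$ and column $v$ has color $\delta+v-u$ for both diagrams.

Suppose the larger of the two bases covers the rectangle, and consider an added box lying in the rectangle. It is a corner of its own diagram. So its two neighbors in the direction of $\kappa$, when they lie in the rectangle, belong to $\kappa$. The box is therefore in $\kappa$ or addable to $\kappa$, and the latter is excluded. Thus the smaller base covers the rectangle too. The converse is clear.
\end{proof}

\begin{lemma}\label{covariant}
If $\lambda$ has weight $b$, its component contains an element $(\alpha,\emp)$ of weight $b'$ with $\theta(b')\ge\theta(b)$.
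\end{lemma}

\begin{proof}
If $\lambda^\white\ne\emp$, let $i$ be the color of one of its good removable boxes, and apply $\tilde f_i$ as often as possible. This decreases $|\lambda^\white|$. The new weight is $b-k\gamma_i$ with $k\ge\max(0,h)$, where $h=b_i-b_{i+1}$. The function $k\mapsto\theta(b-k\gamma_i)$ is convex and symmetric about $h/2$, so $\theta$ has not decreased. Now induct on $|\lambda^\white|$.
\end{proof}

\begin{lemma}\label{extremal}
If every weight $b$ in a component satisfies $\theta(b)\le m$, then $W(\lambda)\ne0$ on that component.
\end{lemma}

\begin{proof}
The component has finitely many weights. Let $S$ be the set of its elements whose weight has maximal Euclidean norm. By strict convexity, each $\lambda\in S$ is an end of its $i$-string for every $i$. The other end $\lambda'$ is again in $S$, and (C2) gives $c_\lambda\circ n_i^{-1}=\pm c_{\lambda'}$. Also by (C2), $c_\lambda\circ f_i=0$ whenever the weight of $\lambda\in S$ pairs nonnegatively with $\gamma_i$.

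Choose $\lambda\in S$ of weight $a\in A^+$. Every real root vector is conjugate to a multiple of some $f_i$ under a product of the $n_j$. The previous paragraph therefore shows that $c_\lambda$ vanishes on $(\mathfrak n^-\otimes\C[t^{\pm1}])R$. By the PBW theorem, $c_\lambda$ vanishes on $UR_b$ unless $a-b$ is a sum of positive roots. For $b\in A^+$ this would force $\theta(b)\le\theta(a)\le m$. So $c_\lambda(I)=0$. Hence $[L(\lambda)]\notin I$, and Theorem \ref{independent} applies.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{vanishing}
$W(\lambda)\neq0$ if and only if $\base(\lambda)$ is $(m|n)$-cross.
\end{theorem}

\begin{proof}
Suppose $W(\lambda)=0$. By Lemmas \ref{extremal} and \ref{covariant}, the component of $\lambda$ contains some $(\alpha,\emp)$ of weight $b$ with $\theta(b)>m$. By \eqref{FK} we have $G(\alpha)\in U^-v_b$, so $\base(\alpha)\supset\kappa(b)$ by (B3). Then $\base(\alpha)$ is not $(m|n)$-hook, by \eqref{hook}. Lemma \ref{invariance} shows that $\base(\lambda)$ is not $(m|n)$-cross.

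For the converse, Lemmas \ref{invariance} and \ref{covariant} allow us to consider only bipartitions $(\alpha,\emp)$. Among $p$-restricted partitions of $r$, we have just proved that
$$\{\alpha\mid W(\alpha,\emp)=0\}\subset\{\alpha\mid\base(\alpha)\text{ is not $(m|n)$-hook}\}.$$
By Theorem \ref{independent}, the size of the left side is the dimension of the degree $r$ part of $I\cap R^+$. By (B3) and \eqref{hook}, the size of the right side is the dimension of the degree $r$ part of $\sum_{\theta(b)>m}U^-v_b$. The latter space is contained in $I\cap R^+$, so the two sets are equal.
\end{proof}

Since $W(\alpha,\emp)$ is the image on $V^{\otimes r}$ of a primitive idempotent for $D_\alpha$, this also proves Corollary \ref{symmetric}(1).

\begin{example}
Take $p=3$ and $m=n=1$. The bipartition $\lambda=((2,1),(1))$ is not $(1|1)$-cross, so it labels the zero module in characteristic zero. The beads of $(2,1)$ are $2,0,-2,-3,\dots$, and the algorithm of \S\ref{partitions} moves $0$ to $-1$. Thus $\base(\lambda)=((2),(1))$, which is $(1|1)$-cross, and $W(\lambda)\neq0$.
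\end{example}

\section{Indecomposable summands of mixed tensor powers}\label{summands}

In \S\S\ref{block}--\ref{killed} we assume $mn\ne0$ and $p>m+n$.

\subsection{The block of the rectangle}\label{block}
The rectangle $(n^m)$ is a core. Put $L_0=L((n^m),\emp)$. Its weight is
$$a^0=(1^m,0^{p-m-n},(-1)^n),$$
which is typical and has a zero entry. By \eqref{corechar} and Lemma \ref{typical}, $\Phi L_0$ is the simple module $\Delta(\mu^0)=\nabla(\mu^0)$, where $\mu^0=(n^m|0^n)$.

Let $\Omega$ be the set of dominant $\mu$ with $a(\mu)=a^0$. Such a $\mu$ has one particle on each of the runners $1,\dots,m$ and one hole on each of the runners $p-n+1,\dots,p$. Define
$$\ell(\mu)=\sum_{i<j}\Big\lfloor\frac{x_i-x_j}p\Big\rfloor+\sum_{i<j}\Big\lfloor\frac{y_j-y_i}p\Big\rfloor .$$
We need two kinds of functors preserving the weight $a^0$. Each is defined on both $\cD$ and $\cC$ and commutes with $\Phi$. Each preserves tilting modules in $\cC_{a^0}$, by (K2) and Lemma \ref{typical}.

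\emph{Rotations.} Let $a$ be a permutation of $a^0$ with $d=a_i-a_{i+1}\ne0$. As in \cite{Sco,CR}, consider the divided power $F_i^{(d)}$ if $d>0$, and $E_i^{(-d)}$ if $d<0$. By (K2) it sends each $\Delta(\mu)\in\cC_a$ to the single module $\Delta(\nu)$ obtained by exchanging runners $i$ and $i+1$. (When $|d|=2$, the undivided square gives two copies of this typical module, which has no self-extensions.) The adjoint divided power undoes the exchange.

Starting from $a^0$, perform these exchanges for
$$i=m,m+1,\dots,p-1;\qquad m-1,\dots,1;\qquad 0;\qquad p-1,\dots,p-n,$$
in that order. The first group carries a particle from runner $m$ to runner $p$ and moves each hole back one step. It leaves runner $m$ empty, \emph{because $p>m+n$}. Each later exchange involves exactly one empty runner, so it is allowed. The composite functor $\sigma$ fixes the holes and advances each particle to the next integer on the runners $1,\dots,m$. Write $\sigma^{-1}$ for its adjoint, which has the inverse effect on the $\Delta(\mu)$. Symmetrically, there are functors $\tau^{\pm1}$ that rotate the holes and fix the particles. No exchange changes $\ell$, so the rotations preserve $\ell$.

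\emph{Wall crossings.} Let $1\le i<m$ or $p-n<i<p$, and put $\Theta_i=E_iF_i$. For $\mu\in\Omega$, the module $F_i\Delta(\mu)$ is zero or a single $\Delta(\bar\mu)$. In the second case $\mu$ is one of two weights $\mu^\pm$ giving the same $\bar\mu$, with $\ell(\mu^+)=\ell(\mu^-)+1$. By (K2) there is an exact sequence
\begin{equation}\label{wall}
0\to\Delta(\mu^+)\xrightarrow{\ j\ }\Theta_i\Delta(\mu^-)\to\Delta(\mu^-)\to0 .
\end{equation}

If $\ell(\mu)=0$, then the particles are consecutive among the integers on their runners, and so are the holes. Thus $\mu$ is a rotation of $\mu^0$. If $\ell(\mu)>0$, then some rotation of $\mu$ has the form $\mu^+$. To see this, suppose for instance that the particles are not consecutive. Let $u$ be the least member of the highest run of consecutive particles, and rotate $u$ onto runner $2$. The particle on runner $1$ is then below $u-1$, so the rotated weight is $\mu^+$ for $i=1$.

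\subsection{Lifting morphisms}
Call an object $X\in\cD$ of weight $a^0$ \emph{$\mu$-leading} if the following hold.
\begin{enumerate}
\item[(i)] $\Phi X$ is tilting, and there is an injection $\iota:\Delta(\mu)\to\Phi X$.
\item[(ii)] A $\Delta$-filtration of $\Phi X$ contains $\Delta(\mu)$ once, and its other factors $\Delta(\nu)$ have $\ell(\nu)<\ell(\mu)$.
\end{enumerate}
For a tilting module $T$, the dimension of $\Hom(\Delta(\mu),T)$ is the multiplicity of $\Delta(\mu)$ in $T$. So $\iota$ is unique up to a scalar.

\begin{lemma}\label{leading}
For each $\mu\in\Omega$ there is a unique indecomposable $\mu$-leading object $X_\mu$. It is a summand of an object obtained from $L_0$ by rotations and wall crossings. Every indecomposable $X$ of weight $a^0$ with $\Phi X\ne0$ is some $X_\mu$.
\end{lemma}

\begin{proof}
The object $L_0$ is $\mu^0$-leading, and rotations take leading objects to leading objects. If $X$ is $\mu^-$-leading, then $\Theta_iX$ is $\mu^+$-leading with injection $\Theta_i(\iota)\circ j$. So leading objects of the required form exist, by induction on $\ell$. In any $\mu$-leading object, $\iota$ lands in the image of the one indecomposable summand involving $\Delta(\mu)$. That summand is $\mu$-leading; choose one such summand $X_\mu$ for each $\mu$.

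By (ii), the classes $[\Phi X_\mu]$ span the Grothendieck group of $\cC_{a^0}$. By Theorem \ref{independent}, no other indecomposable object of weight $a^0$ has nonzero image. This gives the last assertion, and also uniqueness.
\end{proof}

Let $\mathcal I$ be the class of summands of the objects $L_0\otimes Z$ with $Z\in\cD$.

\begin{proposition}\label{lifting}
If $X$ or $Y$ lies in $\mathcal I$, then $\Hom_\cD(X,Y)\to\Hom_G(\Phi X,\Phi Y)$ is surjective.
\end{proposition}

\begin{proof}
Call an object $Y$ of weight $a^0$ \emph{good} if, for every $\mu\in\Omega$ and every $\mu$-leading $X$, each map $\Delta(\mu)\to\Phi Y$ equals $\Phi(g)\circ\iota$ for some $g:X\to Y$. By Lemma \ref{leading}, it is enough to test one $X$ for each $\mu$. Summands of good objects are good. The object $L_0$ is good, since $\Phi L_0=\nabla(\mu^0)$. Rotations preserve goodness, by adjunction.

Let $Y$ be good. We show that $\Theta_iY$ is good. If $F_i\Delta(\mu)=0$, there is no nonzero map $\Delta(\mu)\to\Theta_i\Phi Y$. So consider a pair $\mu^\pm$, and let $(X,\iota)$ be $\mu^-$-leading.

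Take a map $h:\Theta_i\Delta(\mu^-)\to\Phi Y$. Since $\Theta_iX$ is $\mu^+$-leading, there is $g_1:\Theta_iX\to Y$ such that $h-\Phi(g_1)\circ\Theta_i(\iota)$ vanishes on the image of $j$. Let $\varepsilon:\Theta_i\to\mathrm{id}$ be the counit. The space
$$\Hom(\Theta_i\Delta(\mu^-),\Delta(\mu^-))\cong\End(\Delta(\bar\mu))$$
is one dimensional, so the surjection in \eqref{wall} is a multiple of $\varepsilon$. Hence the difference above is $h'\circ\varepsilon$ for some $h':\Delta(\mu^-)\to\Phi Y$. As $Y$ is good, $h'=\Phi(g_2)\circ\iota$. Naturality of $\varepsilon$ gives
$$h=\Phi(g_1+g_2\circ\varepsilon_X)\circ\Theta_i(\iota).$$
By adjunction, this says:
\begin{equation}\label{onwall}
\text{each map }F_i\Delta(\mu^-)\to F_i\Phi Y\text{ equals }\Phi(g)\circ F_i(\iota)\text{ for some }g:F_iX\to F_iY.
\end{equation}
The other adjunction turns \eqref{onwall} into the goodness of $\Theta_iY$ at $\mu^-$.

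The map $j$ is adjoint to a nonzero map $F_i\Delta(\mu^+)\to F_i\Delta(\mu^-)$. This is an isomorphism, since both modules are $\Delta(\bar\mu)$. So each map $\Delta(\mu^+)\to\Theta_i\Phi Y$ is $E_i(h'')\circ j$ for some $h'':F_i\Delta(\mu^-)\to F_i\Phi Y$. By \eqref{onwall} it equals $\Phi(E_ig)\circ\Theta_i(\iota)\circ j$. This is goodness at $\mu^+$.

By Lemma \ref{leading}, every $X_\mu$ is therefore good. Any other indecomposable $Y$ has $\Hom_G(\Phi L_0,\Phi Y)=0$. Taking $\mu=\mu^0$ proves the proposition for $X=L_0$ and all $Y$. The isomorphism $\Hom(L_0\otimes Z,Y)\cong\Hom(L_0,Y\otimes Z^*)$ extends it to $X\in\mathcal I$. Finally, $L_0^*$ is a summand of $L_0^*\otimes L_0\otimes L_0^*$. So $\mathcal I$ is closed under duality, which gives the case $Y\in\mathcal I$.
\end{proof}

\subsection{Summands killed by $\DS$}\label{killed}
Write $\Ind B=\Dist(G)\otimes_{\Dist(G_0)}B$ and $\Coind B=\Hom_{\Dist(G_0)}(\Dist(G),B)$ for a $G_0$-module $B$. The top exterior power of $\g_{-1}\oplus\g_1$ is trivial, so projection onto the top PBW layer is a $G_0$-map $\Ind B\to B$. It induces an isomorphism $\Ind B\cong\Coind B$, because the multiplication pairing on an exterior algebra is perfect.

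We have $\Phi L_0=K(\eta)$ for a character $\eta$ of $G_0$, and $\omega_+$ acts nontrivially on this module. So its dual is freely generated over $\Lambda(\g_1)$ by a line of weight $\eta^{-1}$. The tensor identity gives $\Phi(L_0\otimes L_0^*)\cong\Ind\K$, and hence
\begin{equation}\label{ind}
\Ind(\Phi X)\cong\Phi(L_0\otimes L_0^*\otimes X)\qquad(X\in\cD).
\end{equation}

\begin{lemma}\label{DSzero}
Let $N$ be an indecomposable summand of $\Phi X$ with $\DS N=0$. Then $N$ is a summand of $\Phi(L_0\otimes L_0^*\otimes X)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $N$ is free over $\Lambda(\g_1)$ and over $\Lambda(\g_{-1})$.} Let $y\in\g_{-1}$ be the root vector opposite to $x$. Over the subalgebra generated by $x$ and $y$, the module $V$ is the sum of a trivial module and one that is free over both $\Lambda(x)$ and $\Lambda(y)$. The same then holds for mixed tensor powers, and for $N$ by the Krull--Schmidt theorem. As $\DS N=0$, the trivial part of $N$ is zero.

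The nonzero $z\in\g_1$ for which $N$ is not $\Lambda(z)$-free form, together with $0$, a closed $G_0$-stable cone. This cone omits the rank one matrix $x$, so it is $\{0\}$. By the rank variety criterion for exterior algebras \cite{AAH}, $N$ is free over $\Lambda(\g_1)$. The same argument applies to $\g_{-1}$.

\emph{Step 2: two splittings.} The weights of $\Lambda(\g_1)$ have $GL_m$-coordinates in $[0,n]$ and $GL_n$-coordinates in $[-m,0]$. Since $p>m+n$, the dominant ones lie in the lowest alcove. So all composition factors of $\Lambda^k\g_1$ are dual Weyl modules, and $\Lambda^k\g_1$ has a good filtration. Recall that good filtrations are preserved by tensor products and by cokernels of injections \cite[II.4]{Jan}.

Each graded piece $N_e$ is a tilting $G_0$-module. Put $H=N/\g_1N$. By Step 1, $(\g_1N)_e$ is filtered by the modules $\Lambda^k\g_1\otimes H_{e-k}$ with $k\ge1$. Induction on $e$ shows that $(\g_1N)_e$ and $H_e$ have good filtrations for all $e$.

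Let $d$ be the top degree of $N$, and let $\xi=\Lambda^{mn}\g_1$. The map $\omega_+:\xi\otimes N_{d-mn}\to N_d$ is surjective, with kernel $\xi\otimes(\g_1N)_{d-mn}$. The kernel has a good filtration and $N_d$ is tilting, so this surjection splits over $G_0$. Apply the same argument to $\g_{-1}$ and the lowest degree of $N^*$, and dualize. It shows that $\omega_-:\xi^{-1}\otimes N_d\to N_{d-mn}$ is a split injection.

\emph{Step 3.} Put $B=\xi^{-1}\otimes N_d$. Step 2 provides $G_0$-maps $u:B\to N$ and $v:N\to B$ for which $\omega_+u:B\to N_d$ and $v\omega_-:N_d\to B$ are bijective. They induce $G$-maps
$$N\longrightarrow\Coind B\cong\Ind B\longrightarrow N,$$
each bijective in degree $d$. The composite is not nilpotent, so it is an automorphism of the indecomposable module $N$. Thus $N$ is a summand of $\Ind B$. Since $B$ is a $G_0$-summand of $\Phi X$, the lemma follows from \eqref{ind}.
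\end{proof}

\subsection{The classification}

\begin{theorem}\label{indec}
If $p>m+n$ or $mn=0$, then every nonzero $W(\lambda)$ is indecomposable.
\end{theorem}

\begin{proof}
We induct on $\min(m,n)$. If $mn=0$, then \eqref{SW} is surjective \cite{dCP}, so $\Phi$ is full by rigidity. Then $\End W(\lambda)$ is a quotient of the local ring $\End L(\lambda)$. If $mn\ne0$ and $L(\lambda)\in\mathcal I$, the same conclusion follows from Proposition \ref{lifting}.

Now let $L(\lambda)\notin\mathcal I$. Suppose $W(\lambda)$ has a nonzero indecomposable summand $N$ with $\DS N=0$. By Lemma \ref{DSzero} and the case just treated, $N\cong\Phi Y$ for an indecomposable $Y\in\mathcal I$. By Proposition \ref{lifting}, the inclusion and projection of $N$ lift to maps $Y\to L(\lambda)\to Y$. Their composite is not nilpotent, so it is invertible. Thus $L(\lambda)\cong Y\in\mathcal I$, a contradiction.

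So $\DS$ kills no nonzero summand of $W(\lambda)$. By \eqref{DSeq} and induction, $\DS W(\lambda)$ is indecomposable or zero. Hence so is $W(\lambda)$.
\end{proof}

Each $T(r,s)$ is a direct sum of modules $W(\lambda)$ with $\lambda$ of size $(r-i,s-i)$ for some $i\ge0$. The bijection of Theorem \ref{main} now follows from the Krull--Schmidt theorem and Theorems \ref{independent}, \ref{vanishing} and \ref{indec}.

\subsection{Small characteristic}
It remains to show that the bound on $p$ cannot be improved.

\begin{theorem}\label{sharp}
If $mn\ne0$ and $p\le m+n$, then $W(\alpha,\emp)$ is decomposable for some $p$-restricted partition $\alpha$.
\end{theorem}

\begin{proof}
Put $k=\min(m,p-1)$, so that $1\le p-k\le n$. Choose $a\in A$ having $k$ positive entries with sum $m$ and $p-k$ negative entries with sum $-n$. Then $a$ is typical and has no zero entry.

Consider the symmetric group block of $p$-weight one with core $\kappa(a)$. It contains $p$ partitions $\kappa^{(1)},\dots,\kappa^{(p)}$, where $\kappa^{(i)}$ is obtained by adding $p$ to the largest bead on runner $i$. If $a_i>0$ this moves a particle, and if $a_i<0$ it moves a hole. In both cases $\kappa^{(i)}$ has exactly $m$ positive beads. The degree of $(\kappa^{(i)})^\natural$ exceeds that of $\kappa(a)^\natural$ by $p$ in the first case and by $0$ in the second.

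The Brauer tree of the block is a line on these $p$ vertices \cite[Chapter 6]{JK}. So some edge joins $\kappa^{(i)}$ to $\kappa^{(j)}$ with $a_i>0>a_j$. If $D_\alpha$ labels that edge, then
$$[W(\alpha,\emp)]=[\Delta((\kappa^{(i)})^\natural)]+[\Delta((\kappa^{(j)})^\natural)].$$
By Lemma \ref{typical}, $W(\alpha,\emp)\cong K(N)$ for a $G_0$-module $N$ that is nonzero in two different degrees. So it is decomposable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{symmetric}(2)]
Write $\black^r\cong\bigoplus_\alpha L(\alpha,\emp)^{\oplus d_\alpha}$. This gives a subalgebra $\prod_\alpha\mathrm{Mat}_{d_\alpha}(\K)$ of $\K\Sigma_r$. If the nonzero $W(\alpha,\emp)$ are indecomposable and pairwise non-isomorphic, this subalgebra maps onto the semisimple quotient of $\End_G(V^{\otimes r})$. Conversely, a map that is surjective modulo the radical sends primitive idempotents to primitive idempotents or zero. Now apply Theorems \ref{independent}, \ref{indec} and \ref{sharp}.
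\end{proof}

\begin{example}
For $p=3$ and $GL(2|1)$, take $a=(1,1,-1)$, so that $\kappa(a)=(1^2)$. Theorem \ref{sharp} gives a primitive idempotent of $\K\Sigma_5$ whose image on $V^{\otimes5}$ is decomposable. This agrees with \cite{CEKO}, where $r=5$ is found to be the first degree in which \eqref{SW} is not surjective for this supergroup.
\end{example}

\end{document}
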